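# Transition state theory for wave packet dynamics: asymptotically exact thermal decay rates of particles and condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical transition state theory can be applied to the variational dynamics of wave packets. The resulting thermal decay rate depends on the trial function, and it has matched quantum results only after adjusting the width of the packet. We give an explicit correction factor, computed from the linearised variational equations, and prove that the corrected rate is asymptotically equal to the rate defined by the exact Schrödinger dynamics. The result holds for frozen Gaussians of arbitrary width in any dimension, with no non-resonance condition. It also holds for condensates of $N$ interacting bosons with infinitely many modes, where it gives the decay rate, prefactor included, from the $N$-body dynamics in the mean-field limit. We obtain the activated part of the rate at all temperatures above the crossover, and the full rate above a threshold temperature independent of $N$. For the cubic potential the result explains the previously adjusted width. For a condensate in a double well the uncorrected rate diverges as the ansatz is enlarged, while the corrected rate converges to the exact one.

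## 1. Introduction

Transition state theory (TST) expresses the decay rate of a metastable system through its properties near a minimum and a saddle of the energy. Its harmonic quantum version goes back to Wigner [1] and was extended to many degrees of freedom and to fields by Langer and Affleck [2, 3]. If a classical Hamilton function is given, anharmonic terms can be included by classical and quantum normal forms [4].

Junginger, Main, Wunner and Dorwarth [5] applied classical TST to quantum systems described only by a variational wave packet. They mapped the variational parameters to action variables and computed the flux over a saddle of the energy functional. The method was used for Bose–Einstein condensates [6], and the mapping was later made systematic [7]. Its accuracy was tested in [5] for a frozen Gaussian in a cubic potential. There the rate depends strongly on the width parameter $a$, and it agrees with the quantum normal form for the choice $a=1.9$. This leaves open how the variational rate is related to the true one.

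For condensates, large spins and fields, quantum rates have been obtained by formal semiclassical methods, see e.g. [8–10]. Rigorous results on the mean-field Bose gas give the spectrum and free energy near a Hartree minimiser [11], excitations near other stationary states [12], and the fluctuation dynamics of given initial states [13]. To our knowledge, the thermal rate over a Hartree saddle has not been derived from the $N$-body dynamics.

In this paper we prove that the rate of [5], multiplied by an explicit factor $\kappa$, is asymptotically the exact quantum rate, both for particles and for condensates. The ingredients of $\kappa$ are familiar: they are the harmonic factors of [1, 3] and an operator-ordering term of Solari–Kochetov type [14]. What is new is the proof of exactness, above all for the many-body problem. Its main step is an estimate, uniform in $N$, which confines the thermal flux to the saddle.

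We first define the exact rate and state the result. Next we reduce the flux to that of a quadratic barrier and compare it with the variational rate. Two explicit applications conclude the paper.

## 2. Theory

### 2.1. Exact quantum rate

We set $\hbar=1$ and consider two kinds of systems with a large parameter $N$. The labels $0$ and $\ddagger$ denote the metastable minimum and the saddle. Positive constants $c,C$ are independent of $N$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

**Particle.** On $L^2(\mathbb R^d)$ the Hamiltonian and the reaction coordinate are

$$H_N=-\tfrac12\nabla^2+NV(x/\sqrt N),\qquad X_N=x_1. \tag{1}$$

The potential is smooth and bounded below, with bounded second derivatives. It has a non-degenerate local minimum $x_0$ of value $e_0$. The origin is a stationary point of value $e_\ddagger$, at which the Hessian has an eigenvalue $-\lambda^2<0$. We assume that, for some $M>0$,

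$$V(x)-e_\ddagger+Mx_1^2\ge c|x|^2 . \tag{2}$$

**Condensate.** For $N$ bosons we take

$$H_N=\sum_jh_j+\frac1{N-1}\sum_{i<j}w_{ij},\qquad X_N=\frac1{\sqrt N}\sum_j\xi_j . \tag{3}$$

Here $h\ge1$ and $\operatorname{Tr}e^{-sh}<\infty$ for all $s>0$. The interaction is Hermitian, symmetric under exchange, and satisfies $\|w\phi\|\le C\|(h^{1/2}\otimes1)\phi\|$. This includes three-dimensional harmonic traps with bounded or $1/r$ pair potentials of either sign. The operator $\xi$ is a real constant plus a Hermitian operator of finite rank with range in the domain of $h$. An example is the population imbalance of two orbitals.

The Hartree energy of a normalised orbital is

$$\mathcal E(u)=\langle u,hu\rangle+\tfrac12\langle u\otimes u,w\,u\otimes u\rangle . \tag{4}$$

We assume that it has a local minimum $u_0$ of value $e_0$, non-degenerate up to the phase. It also has a stationary point $u_\ddagger$ of value $e_\ddagger$, at which the linearised Hartree equation has real eigenvalues $\pm\lambda$, $\lambda>0$. We require $\langle u_\ddagger,\xi u_\ddagger\rangle=0$ and, for some $M>0$,

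$$\mathcal E(u)-e_\ddagger+M\langle u,\xi u\rangle^2\ge c\,\|h^{1/2}\Pi u\|^2,\qquad \Pi=1-|u_\ddagger\rangle\langle u_\ddagger| . \tag{5}$$

Conditions (2) and (5) are quantitative forms of the assumption made in [5] that the saddle is the lowest point of the dividing surface.

Let $\theta$ be a smooth non-decreasing function, equal to $0$ below $-1$ and to $1$ above $1$. With $A_N=H_N-Ne_\ddagger$ and the flux operator $F_N=i[A_N,\theta(X_N)]$, the flux–side correlation function is

$$\Phi_N(f,t)=\operatorname{Tr}\big[f(A_N)F_Nf(A_N)\,e^{itA_N}\theta(X_N)e^{-itA_N}\big]. \tag{6}$$

Following Miller, Schwartz and Tromp [15], the exact thermal rate is the plateau value of

$$\Gamma_N(t)=\frac{e^{-\beta Ne_\ddagger}}{Z_N}\,\Phi_N(f,t),\qquad f(E)=e^{-\beta E/2}. \tag{7}$$

The reactant partition function $Z_N$ is that of $H_N$ restricted, as a quadratic form, to the metastable well. The well is $|x/\sqrt N-x_0|<\delta$ for the particle. For the condensate it consists of the states with at most $\delta N$ particles outside $u_0$. The number $\delta$ is small and fixed.

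A closed system has recurrences, so the plateau is obtained by taking $N\to\infty$ before $t\to\infty$. We also define the *activated part* $\Gamma_N^L(t)$ by using $f(E)=e^{-\beta E/2}\theta(E+L)$ in (7). It omits tunnelling at energies more than about $L$ below the barrier.

### 2.2. Variational approach

#### 2.2.1. The time-dependent variational principle

Let the wave packet $\psi_z$ depend holomorphically on $z\in\mathbb C^n$. After eliminating its norm and phase, the variational equations of [5] read

$$ig\dot z=\frac{\partial E}{\partial\bar z},\qquad g_{jk}=\frac{\partial^2\ln\langle\psi_z,\psi_z\rangle}{\partial\bar z_j\partial z_k},\qquad E=\frac{\langle\psi_z,H_N\psi_z\rangle}{\langle\psi_z,\psi_z\rangle}. \tag{8}$$

Let $E_0$ and $E_\ddagger$ be the energies of the two fixed points. The linearised equations have eigenvalues $\pm i\omega_1^0,\dots,\pm i\omega_n^0$ at the minimum and $\pm\tilde\lambda,\pm i\omega_2^\ddagger,\dots,\pm i\omega_n^\ddagger$ at the saddle. In leading order the rate of [5] is

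$$\Gamma_{\rm cl}=\frac1{2\pi}\,\frac{\prod_{j=1}^n\omega_j^0}{\prod_{j=2}^n\omega_j^\ddagger}\;e^{-\beta(E_\ddagger-E_0)} . \tag{9}$$

At fixed $n$, the higher normal form terms are of relative order $1/N$.

For the particle we use frozen Gaussians $\psi_z=\exp(-x\cdot ax+z\cdot x)$ with any fixed real positive definite matrix $a$.

For the condensate we use $\psi_z=u(z)^{\otimes N}$, where the family $u(z)$ may grow with $N$. We call it *admissible* if it has fixed points with normalised orbitals $u_{\sigma,N}$, $\sigma=0,\ddagger$, such that the following hold as $N\to\infty$.

- **(A1)** $\sqrt N\,\|h^{1/2}(u_{\sigma,N}-u_\sigma)\|\to0$.
- **(A2)** Every $v\perp u_\sigma$ with $\|h^{1/2}v\|<\infty$ is a limit, in this norm, of tangent vectors of the family at $u_{\sigma,N}$.
- **(A3)** The matrix $R_{jk}=\langle r,\partial_j\partial_ku\rangle$ satisfies $\|R\|_2\to0$. Here $r\perp u_{\sigma,N}$ is the residual of the stationary Hartree equation, and the $\partial_ju$ are chosen orthonormal and orthogonal to $u_{\sigma,N}$.

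Admissible families always exist. Take linear combinations of finitely many elements of a sequence that is complete in the norm $\|h^{1/2}\cdot\|$, for instance suitable Gaussians in a harmonic trap. Then $R=0$ and (A2) holds. Galerkin approximations converge to non-degenerate stationary points when, as here, the Hessian is a compact perturbation of a coercive form [16]. So (A1) holds if the number of functions grows fast enough.

#### 2.2.2. The corrected rate

One further number is needed at each fixed point,

$$\Delta_\sigma=\operatorname{tr}\Big(g^{-1}\frac{\partial^2E}{\partial\bar z\,\partial z}\Big)=i\sum_j\frac{\partial\dot z_j}{\partial z_j}. \tag{10}$$

It is independent of the parametrisation. With $s(y)=\sinh(y/2)/(y/2)$ we set

$$\kappa=e^{\beta(\Delta_\ddagger-\Delta_0)/2}\;\frac{\beta\tilde\lambda/2}{\sin(\beta\tilde\lambda/2)}\;\frac{\prod_{j=1}^ns(\beta\omega_j^0)}{\prod_{j=2}^ns(\beta\omega_j^\ddagger)} . \tag{11}$$

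**Theorem.** *Consider the particle with frozen Gaussians of any width, or the condensate with any admissible ansatz.*

*(a) For every $0<\beta<2\pi/\lambda$,*

$$\lim_{L\to\infty}\lim_{t\to\infty}\lim_{N\to\infty}\frac{\Gamma_N^L(t)}{\kappa\,\Gamma_{\rm cl}}=1 . \tag{12}$$

*(b) For $0<\beta<\beta_*$, with $\beta_*>0$ given in (18), no energy cutoff is needed:*

$$\lim_{t\to\infty}\lim_{N\to\infty}\frac{\Gamma_N(t)}{\kappa\,\Gamma_{\rm cl}}=1 . \tag{13}$$

The frequencies may be resonant or degenerate. The proof occupies sections 2.3 and 2.4.

### 2.3. Mapping to the quadratic barrier

Near the saddle, $A_N$ converges to a quadratic Hamiltonian in the sense introduced by Hepp [13]. This does not by itself control the trace (6), because states in the well have exponentially larger Boltzmann weights and the number of modes may be infinite. We proceed in four steps:

1. Write both systems in a common Fock space form.
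2. Estimate the Boltzmann operator near the dividing surface, uniformly in $N$.
3. Deduce that the thermal flux operator converges in trace norm.
4. Evaluate the limiting flux at large times.

#### 2.3.1. Transformation of the Hamiltonian

Both systems can be represented on a fixed Fock space carrying an operator $B\ge1$ with $\operatorname{Tr}e^{-sB}<\infty$ for all $s>0$. Let $\mathcal D$ be the span of the eigenvectors of $B$. We show that the following hold for large $N$.

- **(F1)** On $\mathcal D$ we have $A_N\psi\to A\psi$ and $X_N\psi\to X\psi$. Here $A$ is quadratic and $X$ is linear in the creation and annihilation operators $b_j^\dagger,b_j$, and $\mathcal D$ is a core for both.
- **(F2)** $A_N+MX_N^2\ge cB-C$.
- **(F3)** $\operatorname{Re}\big(e^{-\rho X_N^2}A_Ne^{\rho X_N^2}\big)\ge A_N-M'\rho^2(1+X_N^2)$ for $0\le\rho<\rho_*$, with constants $M',\rho_*>0$.
- **(F4)** $\|B^{1/2}e^{ikX_N}B^{-1/2}\|\le C(1+|k|)$ and $\|F_NB^{-1/2}\|\le C$. Also $F_N=\chi(X_N)F_N\chi(X_N)$ for a real $\chi\in C_c^\infty$ equal to $1$ on $[-2,2]$.

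By (F1), bounded continuous functions of $A_N$ and of $X_N$ converge strongly.

For the particle, take $B=1+\sum_jb_j^\dagger b_j$ and $A=-\frac12\nabla^2+\frac12x\cdot V''(0)x$. Then (F1) follows by dominated convergence, and (F2) follows from (2). The real part in (F3) equals $A_N-2\rho^2x_1^2$, so $M'=2$ and $\rho_*=\infty$. Property (F4) follows from $F_N=\theta'(x_1)p_1-\frac i2\theta''(x_1)$ and the fact that $e^{ikx_1}$ shifts the momentum.

For the condensate we use the excitation map of [11] at $u=u_\ddagger$. It identifies the $N$-body space with the part $\mathcal N\le N$ of the Fock space over $u^\perp$, where $\mathcal N$ counts the excited particles. It replaces $b_u^\dagger b_u$ by $N-\mathcal N$ and $b_j^\dagger b_u$ by $b_j^\dagger\sqrt{N-\mathcal N}$. Let $B$ be $1$ plus the second quantisation of $\Pi h\Pi$. On $\mathcal N>N$ we put $A_N=B$ and $X_N=0$, which leaves (6) unchanged.

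*Proof of (F1).* The second-order term of $\mathcal E$ at $u$ is $Q(v)=\langle v,Dv\rangle+\operatorname{Re}S(v,v)$ for $v\perp u$, where

$$\begin{aligned}\langle v,Dv\rangle&=\langle v,(h-\mu)v\rangle+\langle v\otimes u,w(v\otimes u+u\otimes v)\rangle,\\ S(v,v)&=\langle w(u\otimes u),v\otimes v\rangle,\end{aligned} \tag{14}$$

and $\mu=\langle u,hu\rangle+\langle u\otimes u,w\,u\otimes u\rangle$. The map $v\mapsto w(v\otimes u)$ is bounded. Hence $D-\Pi h\Pi$ is bounded, $S$ is Hilbert–Schmidt, and the Hartree equation places $u$ in the domain of $h$. The limit operators are

$$A=\sum D_{jk}b_j^\dagger b_k+\tfrac12\sum\big(S_{jk}b_jb_k+{\rm h.c.}\big),\qquad X=b^\dagger(\xi u)+b(\xi u). \tag{15}$$

Indeed, the terms of order $\sqrt N$ in $A_N$ cancel by the Hartree equation. The remaining difference $A_N-A$ has two parts. One is bounded by $C(\mathcal N+1)^{3/2}/\sqrt N$. The other is the interaction among excited particles, with prefactor $1/(N-1)$. This gives convergence on $\mathcal D$ and, as in [11], the form bound

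$$\pm(A_N-A)\le C\sqrt\varepsilon\,B\qquad\text{on }\mathcal N\le\varepsilon N,\quad 1/N\le\varepsilon\le1 . \tag{16}$$

The same substitution gives $X_N\to X$. The parts of $A$ and $X$ that change $\mathcal N$ have norm $O(m)$ on the sector $\mathcal N=m$. Since $\sum1/m=\infty$, Carleman's criterion shows that $\mathcal D$ is a core.

*Proof of (F2).* We use two published results.

1. For a Hamiltonian of the form (3), with $h$ of compact resolvent and $w$ infinitesimally form bounded, the ground state energy is $N\min\mathcal E+o(N)$ [17, section 3].
2. If $Q(v)\ge c\|h^{1/2}v\|^2$ and $S$ is Hilbert–Schmidt, then the quadratic Hamiltonian (15) is at least $c'B-C$ for some $c'>0$ [11, theorem 2.1].

For small $c_1>0$, the operator $H'=A_N+MX_N^2-2c_1B$ differs by $O(1)$ from a mean-field Hamiltonian. By (5) its Hartree functional is non-negative, so $H'\ge-o(N)$. Put $H''=H'+c_1B$. Since $B\ge\mathcal N$, we have $H''\ge0$ on $\mathcal N\ge\varepsilon N/2$ for large $N$.

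By (5), the Hartree functional of $H''$ has a coercive Hessian at $u_\ddagger$. The second result and (16), applied to $H''$, give $H''\ge-C$ on $\mathcal N\le\varepsilon N$ for small fixed $\varepsilon$.

Now join the two regions by a smooth partition $j_1(\mathcal N/N)^2+j_2(\mathcal N/N)^2=1$. The localisation error consists of the double commutators $\frac12[j_k,[j_k,H'']]$. These are $O(1/N)$, because the part of $H''$ that changes $\mathcal N$ has norm $O(N)$. Thus $H''\ge-C$.

*Proof of (F3).* Inserting the spectral projections of $\xi$ gives a finite sum $H_N=\sum_\ell H^{(\ell)}$, in which $H^{(\ell)}$ shifts $X_N$ by $\ell/\sqrt N$. For $\ell\ne0$ every term has a finite-rank projection next to $h$ or $w$, so $\|H^{(\ell)}\|\le CN$. We have

$$\operatorname{Re}\big(e^{-\rho X_N^2}H_Ne^{\rho X_N^2}\big)-H_N=\sum_{\ell\ne0}H^{(\ell)}\Big[\cosh\Big(\frac{2\rho\ell X_N}{\sqrt N}+\frac{\rho\ell^2}N\Big)-1\Big]. \tag{17}$$

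Since $|X_N|\le C\sqrt N$, the bracket is at most $C\rho^2(1+X_N^2)/N$ for $\rho\le1$. Conjugating $H^{(\ell)}$ by $(1+X_N^2)^{1/2}$ changes its norm by a bounded factor. This proves (F3) with $\rho_*=1$.

*Proof of (F4).* Up to a phase, $e^{ikX_N}$ acts on each particle by a unitary $W$ with $\|h^{1/2}\Pi(W-1)\|\le C|k|/\sqrt N$. Summing over the particles gives $e^{-ikX_N}Be^{ikX_N}\le2B+Ck^2$.

Next,

$$F_N=i\sum_{\ell\ne0}\big[\theta(X_N-\ell/\sqrt N)-\theta(X_N)\big]H^{(\ell)} .$$

This shows the support property. Taylor expansion also gives $F_N=\theta'(X_N)\,i[H_N,X_N]+O(1)$.

The operator $\sqrt N\,i[H_N,X_N]$ has the form of a mean-field Hamiltonian with bounded one- and two-body parts. Its expectation in $u_\ddagger^{\otimes N}$ vanishes by stationarity. After the excitation map, each of its terms is therefore bounded by $C\sqrt N(\mathcal N+1)^{1/2}$. Hence $\|F_NB^{-1/2}\|\le C$.

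#### 2.3.2. Localisation of the Boltzmann operator

Define

$$\beta_*=2\int_0^{\rho_*}\frac{d\rho}{M+M'\rho^2}, \tag{18}$$

which equals $\pi/\sqrt{2M}$ for the particle. The central estimate is

$$\sup_N\big\|B^{1/2}\chi(X_N)e^{-\tau A_N}\big\|_2<\infty\qquad(0<\tau<\beta_*/2). \tag{19}$$

To prove it we use a weight that narrows in imaginary time, in the spirit of Davies' method for heat kernels [18]. Let $\rho(\tau)$ solve $\rho'=M+M'\rho^2$ with $\rho(0)=0$, and set

$$U(\tau)=e^{-\rho(\tau)X_N^2}\,e^{-\tau A_N}.$$

For $\psi$ in the domain of $A_N$, properties (F3) and (F2) give

$$\begin{aligned}\frac d{d\tau}\|U\psi\|^2&\le-2\big\langle U\psi,\,[A_N+\rho'X_N^2-M'\rho^2(1+X_N^2)]\,U\psi\big\rangle\\&\le-2\langle U\psi,(cB-C)U\psi\rangle .\end{aligned} \tag{20}$$

The constants are uniform on compact subintervals of $[0,\beta_*/2)$. The narrowing of the weight has supplied the term $MX_N^2$, which turns the saddle into a global minimum.

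Take orthonormal $\psi_1,\dots,\psi_m$ in the domain of $A_N$, and let $\mathcal G$ be the Gram matrix of the vectors $U\psi_j$. It is invertible because $U$ is injective. Inequality (20) holds for all linear combinations of the $\psi_j$. If $\nu_1\le\nu_2\le\dots$ are the eigenvalues of $B$, the min–max principle therefore yields

$$\frac d{d\tau}\ln\det\mathcal G=\operatorname{tr}(\mathcal G^{-1}\mathcal G')\le-2\sum_{j\le m}(c\nu_j-C). \tag{21}$$

The supremum of $\det\mathcal G$ over the $\psi_j$ is the product of the $m$ largest squared singular values of $U$. The $m$-th of these is at most their geometric mean, and hence at most $\exp(2C\tau-c\tau\nu_{\lceil m/2\rceil})$. Summing over $m$ gives

$$\|U(\tau)\|_2^2\le2e^{2C\tau}\operatorname{Tr}e^{-c\tau B}. \tag{22}$$

Now integrate (20) over $[\tau_1,\tau_2]\subset(0,\beta_*/2)$ and sum over an orthonormal basis. By (22), $\int_{\tau_1}^{\tau_2}\|B^{1/2}U\|_2^2\,d\tau\le C$. Every such interval thus contains a point $\tau'$, possibly depending on $N$, with $\|B^{1/2}U(\tau')\|_2\le C$.

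The functions $\chi(x)e^{\rho(\tau')x^2}$ form a bounded set in $C_c^\infty$. By Fourier transformation and (F4), the corresponding functions of $X_N$ are uniformly bounded on the domain of $B^{1/2}$. So the bound (19) holds at $\tau'$.

Finally, choose such points $\tau'<\tau<\tau''$. The inequality $e^{-2\tau E}\le e^{-2\tau'E}+e^{-2\tau''E}$ then gives (19) at $\tau$.

#### 2.3.3. Convergence of the flux operator

Let $f$ be real and continuous, with

$$|f(E)|\le C(e^{-\tau_1E}+e^{-\tau_2E})\quad\text{for some }\tau_1,\tau_2\in(0,\beta_*/2). \tag{23}$$

This covers the Boltzmann weight for $\beta<\beta_*$, and the cut-off weight for every $\beta$. By (F4),

$$f(A_N)F_Nf(A_N)=G_N^\dagger Y_NG_N,\qquad G_N=B^{1/4}\chi(X_N)f(A_N),\quad Y_N=B^{-1/4}F_NB^{-1/4}. \tag{24}$$

We claim that $G_N\to G=B^{1/4}\chi(X)f(A)$ in Hilbert–Schmidt norm. Suppose first that $f$ has compact support, and let $P_\Lambda$ project on $B\le\Lambda$. By (19), $\|(1-P_\Lambda)G_N\|_2\le C\Lambda^{-1/4}$. The operators $G_N^\dagger P_\Lambda$ converge strongly and $P_\Lambda$ has finite rank, so they converge in Hilbert–Schmidt norm. This proves the claim for such $f$.

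A general $f$ differs from a compactly supported function by at most $\varepsilon(e^{-\tau_1'E}+e^{-\tau_2'E})$, where $\tau_1',\tau_2'$ bound a slightly larger interval. By (19) this changes $G_N$ by at most $C\varepsilon$, uniformly in $N$, and the claim follows.

The operators $Y_N$ are uniformly bounded, by (F4) and interpolation with the adjoint. For $\psi,\psi'\in\mathcal D$ the matrix elements

$$\langle\psi,F_N\psi'\rangle=i\langle A_N\psi,\theta(X_N)\psi'\rangle-i\langle\theta(X_N)\psi,A_N\psi'\rangle$$

converge by (F1). So $Y_N$ converges weakly to $B^{-1/4}FB^{-1/4}$, where $F=i[A,\theta(X)]$.

A bounded, weakly convergent sequence placed between two convergent Hilbert–Schmidt factors converges in trace norm. Hence (24) converges in trace norm to $f(A)Ff(A)$. The remaining factor in (6) converges strongly, and we obtain

$$\lim_{N\to\infty}\Phi_N(f,t)=\operatorname{Tr}\big[f(A)Ff(A)\,\theta(X(t))\big],\qquad X(t)=e^{itA}Xe^{-itA}. \tag{25}$$

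#### 2.3.4. Flux through the quadratic barrier

Let $Q$ be the classical quadratic form belonging to $A$. By (2) or (5), it is coercive on the hyperplane $X=0$. In particular, there is no two-dimensional subspace on which $Q\le0$.

The form $Q$ vanishes on the eigenvectors $v_\pm$ of the linear flow with eigenvalues $\pm\lambda$. It cannot vanish on the whole plane they span. This plane is therefore symplectic, and on it $Q=\lambda(p^2-q^2)/2$ in suitable canonical coordinates. On its symplectic complement $Q$ is positive, since otherwise we would again find a plane with $Q\le0$. It is coercive there because $h$ has compact resolvent.

The canonical transformation that separates the plane acts on at most two modes, so it is implemented by a unitary operator. It gives

$$A=A_1+A_\perp,\qquad A_1=\tfrac\lambda2(p^2-q^2), \tag{26}$$

where $A_\perp$ is a stable quadratic Hamiltonian on the remaining modes. We denote its eigenvectors by $\zeta_k$ and its eigenvalues by $\epsilon_k$. The trace $Z_\perp=\sum_ke^{-\beta\epsilon_k}$ is finite.

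Write $X=c_qq+c_pp+y$, with $y$ linear in the remaining modes. Positivity of $Q$ on $X=0$ forces $|c_q|>|c_p|$. After a hyperbolic rotation and possibly a reflection, we may take $c_p=0$ and $c_q>0$.

As $t\to\infty$, the operator $e^{-\lambda t}X(t)$ tends to $c_q(q+p)/2$ in the strong resolvent sense. The limit has no kernel. Hence $\theta(X(t))$ converges strongly to the projection $P_+$ on $q+p>0$, which commutes with $A_1$.

The range of $P_+$ is spanned by the scattering states $\varphi_\epsilon(q)$ of $A_1$ whose outgoing wave lies entirely on the right. These are parabolic cylinder functions [19]. Normalised to $\delta(\epsilon-\epsilon')$, they carry the constant current

$$\lambda\operatorname{Im}(\bar\varphi_\epsilon\varphi_\epsilon')=\frac{T(\epsilon)}{2\pi},\qquad T(\epsilon)=\frac1{1+e^{-2\pi\epsilon/\lambda}} . \tag{27}$$

The products $\bar\varphi_\epsilon\varphi_{\epsilon'}'$ are bounded in $q$, locally uniformly in $\epsilon$ and $\epsilon'$.

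The commutator $[A_\perp,\theta(X)]$ has zero expectation in each eigenvector $\zeta_k$. Therefore $\langle\zeta_k,F\zeta_k\rangle=i[A_1,\theta_k(q)]$, where $\theta_k(q)=\langle\zeta_k,\theta(c_qq+y)\zeta_k\rangle$ increases smoothly from $0$ to $1$. Between scattering states this operator has the continuous kernel

$$\frac\lambda{2i}\int\theta_k'(q)\,\big(\bar\varphi_\epsilon\varphi_{\epsilon'}'-\bar\varphi_\epsilon'\varphi_{\epsilon'}\big)\,dq .$$

Its diagonal is $T(\epsilon)/2\pi$, whatever the shape of $\theta_k$.

For compactly supported $f$, the trace of each trace-class block is the integral of its continuous kernel over the diagonal. Summing over $k$ gives

$$\lim_{t\to\infty}\lim_{N\to\infty}\Phi_N(f,t)=\frac1{2\pi}\sum_k\int f(E)^2\,T(E-\epsilon_k)\,dE . \tag{28}$$

The approximation used in section 2.3.3 and monotone convergence extend (28) to all $f$ satisfying (23). In particular the right-hand side is finite for such $f$, so $\beta_*\le2\pi/\lambda$.

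### 2.4. Thermal decay rates

#### 2.4.1. The exact case

We apply the construction of section 2.3.1 at the minimum, with limit $A^0$. For small $\delta$, the restriction of $H_N-Ne_0$ to the well is at least $cB-C$. This follows from Taylor's formula for the particle, and from (16) for the condensate.

Trial vectors from a core show that the limit superior of each eigenvalue is at most the corresponding eigenvalue of $A^0$. Conversely, eigenvectors of bounded energy form a precompact set, and their limits are eigenvectors of $A^0$. So all eigenvalues converge. The lower bound $c\nu_j-C$ allows summation, and

$$e^{\beta Ne_0}Z_N\to Z_0=\operatorname{Tr}e^{-\beta A^0}.$$

For $\beta\lambda<2\pi$ we have $\int e^{-\beta\epsilon}T(\epsilon)\,d\epsilon=\lambda/[2\sin(\beta\lambda/2)]$. Inserting this in (28) gives, for $\beta<\beta_*$,

$$\lim_{t\to\infty}\lim_{N\to\infty}e^{\beta N(e_\ddagger-e_0)}\,\Gamma_N(t)=\frac{\lambda}{4\pi\sin(\beta\lambda/2)}\,\frac{Z_\perp}{Z_0}. \tag{29}$$

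By monotone convergence, the same holds for $\Gamma_N^L$ and all $\beta<2\pi/\lambda$ after the further limit $L\to\infty$.

#### 2.4.2. The variational case

At a fixed point of (8), choose coordinates with $g=1$. The quadratic part of $E$ then has the form $\tilde Q(v)=\langle v,\tilde Dv\rangle+\operatorname{Re}\tilde S(v,v)$, and $\Delta_\sigma=\operatorname{tr}\tilde D$.

Let $\tilde A$ be its normally ordered quantisation, as in (15). It equals the symmetrically ordered quantisation minus $\Delta_\sigma/2$. The associated partition functions are therefore

$$\tilde Z_0=\frac{e^{\beta\Delta_0/2}}{\prod_{j\ge1}2\sinh(\beta\omega_j^0/2)},\qquad\tilde Z_\perp=\frac{e^{\beta\Delta_\ddagger/2}}{\prod_{j\ge2}2\sinh(\beta\omega_j^\ddagger/2)} .$$

Equations (9) and (11) combine to

$$\kappa\,\Gamma_{\rm cl}=\frac{\tilde\lambda}{4\pi\sin(\beta\tilde\lambda/2)}\,\frac{\tilde Z_\perp}{\tilde Z_0}\,e^{-\beta(E_\ddagger-E_0)} . \tag{30}$$

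It remains to compare (30) with (29).

*Frozen Gaussians.* Write $z=2aq+ip$. Then $g=(4a)^{-1}$ and

$$E=\tfrac12|p|^2+\tfrac12\operatorname{tr}a+\tilde V(q),\qquad\Delta_\sigma=\operatorname{tr}a+\tfrac14\operatorname{tr}(a^{-1}\tilde V''), \tag{31}$$

where $\tilde V$ is the potential in (1) averaged over a Gaussian of covariance $(4a)^{-1}$.

Measure $q$ from either stationary point. Then $\tilde V-Ne_\sigma$ converges locally in $C^2$ to $\frac12q\cdot V''q+\frac18\operatorname{tr}(a^{-1}V'')$. So the fixed points and their eigenvalues converge, and $E_\sigma-\Delta_\sigma/2-Ne_\sigma\to0$. Since $A$ and $A^0$ are symmetrically ordered for the particle, (30) agrees asymptotically with (29).

*Condensate.* By (A1) and stationarity, $E_\sigma-Ne_\sigma\to0$. The form $\tilde Q$ is (14) evaluated at $u_{\sigma,N}$ and restricted to the tangent space, with $R$ added to $S$.

Rotate $u_{\sigma,N}$ into $u_\sigma$ within the plane they span. The tangent space becomes a subspace $\mathcal K_N\subset u_\sigma^\perp$. By (A1) and (A3), on this subspace $\pm(\tilde D-D)\le o(1)h$ and $\|\tilde S-S\|_2\to0$. Hence, as forms on the Fock space over $\mathcal K_N$,

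$$\pm(\tilde A-A)\le o(1)\,B, \tag{32}$$

with $A^0$ in place of $A$ at the minimum. By (A2), these Fock spaces approximate every vector of $\mathcal D$ in the norm $\|B^{1/2}\cdot\|$.

At the minimum, $A^0\ge cB-C$. The min–max principle shows that the eigenvalues of $\tilde A$ converge to those of $A^0$ and remain above $c\nu_j-C$. Thus $\tilde Z_0\to Z_0$.

At the saddle, $\tilde Q$ has a negative direction by (A2), and it is positive on $X=0$. It is therefore non-degenerate of index one, so its flow has exactly one real pair $\pm\tilde\lambda$. The eigenvalue equation gives $\tilde\lambda\le\|\tilde S\|$. The unit eigenvectors satisfy $\tilde Q(\tilde v_\pm)=0$, and hence $\|h^{1/2}\tilde v_\pm\|\le C$.

By compactness and (A2), subsequences of $\tilde v_\pm$ converge in norm to eigenvectors of the full linear flow with real eigenvalues. By section 2.3.4 these are multiples of $v_\pm$. So $\tilde\lambda\to\lambda$, and the coordinate $\tilde q$ built from $\tilde v_\pm$ converges, up to sign, to the coordinate $q$ built in the same way from $v_\pm$.

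The operators $\tilde A+\tilde\lambda\tilde q^2$ and $A+\lambda q^2$ are stable, and their difference again obeys (32). The argument used at the minimum now yields

$$\frac{\tilde Z_\perp}{2\sinh(\beta\tilde\lambda/2)}\to\frac{Z_\perp}{2\sinh(\beta\lambda/2)} .$$

Thus $\tilde Z_\perp\to Z_\perp$, which completes the proof of the theorem. ∎

Condition (A3) was used only to discard $R$. If it fails, for example for Gaussians with variable widths, the theorem still holds when $R$ is deleted from $\tilde S$ before the frequencies are computed.

## 3. Application and results

### 3.1. The cubic model potential

The model of [5] is $V(x)=-\alpha x^2(2x-3\gamma)/\gamma^3$. It has the form (1) with $\alpha$ and $\gamma^2$ proportional to $N$, so that $\Omega^2=6\alpha/\gamma^2$ is fixed. To meet our assumptions, we level it off far beyond the barrier and continue it quadratically far on the other side. This changes the variational data by exponentially small amounts.

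With $\eta=(1-1/a\gamma^2)^{1/2}$, equation (31) has fixed points at $q=\gamma(1\mp\eta)/2$, and

$$E_\ddagger-E_0=\alpha\eta^3,\qquad\omega^0=\tilde\lambda=\Omega\sqrt\eta,\qquad\Delta_{0,\ddagger}=a\pm\frac{\Omega^2\eta}{4a}. \tag{33}$$

The corrected rate is

$$\kappa\,\Gamma_{\rm cl}=\frac{\tilde\lambda}{2\pi}\,\frac{\sinh(\beta\tilde\lambda/2)}{\sin(\beta\tilde\lambda/2)}\,\exp\Big[-\beta\alpha\,\frac{\eta(3-\eta^2)}2\Big]. \tag{34}$$

The uncorrected barrier $\alpha\eta^3$ depends on the width at order $N^0$. The barrier in (34) is $\alpha[1-\frac38(a\gamma^2)^{-2}+\dots]$, which depends on it only at order $1/N$.

The theorem also determines when the uncorrected rate is right. With $x=\beta\Omega/2<\pi$,

$$\lim_{N\to\infty}\ln\kappa=\ln\frac{\sinh x}{\sin x}-\frac{\beta\Omega^2}{4a}. \tag{35}$$

This vanishes for exactly one width,

$$a_*=\frac{x^2}{\beta\ln(\sinh x/\sin x)}=\frac3\beta\Big(1-\frac{2x^4}{945}+\dots\Big). \tag{36}$$

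The leading term corresponds to the Feynman–Hibbs variance $\beta/12$ [20], which is known from centroid rate theory [21].

For the values $\beta=1.5$ and $\alpha=10$ used in [5], equation (36) gives $a_*\approx1.86$, $1.94$ and $1.98$ at $\gamma=2.5$, $3$ and $4$. This accounts for the choice $a=1.9$, and for the fact that one width serves for a range of $\gamma$. The appropriate width is set mainly by the temperature, not by the ground state of the well.

As a function of $\beta$, the expression (35) is strictly convex. It starts from zero with negative slope and diverges at the crossover. A given width therefore makes the uncorrected rate asymptotically exact at just one temperature.

### 3.2. A condensate in a double well

Shift the energy so that the trap has levels $-J<J\le h_2\le h_3\le\dots$, with eigenfunctions $\phi_0,\phi_1,\phi_2,\dots$. Let $\xi=|\phi_0\rangle\langle\phi_1|+|\phi_1\rangle\langle\phi_0|$ be the imbalance between the wells, and take $w=-U\xi\otimes\xi$ with $U>J$.

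The saddle is $u_\ddagger=\phi_0$, and (5) holds with $M=U/2$. The minima are the self-trapped states with $\langle\xi\rangle^2=1-J^2/U^2$. As ansatz we take all linear combinations of $\phi_0,\dots,\phi_n$.

On the Bloch sphere of the two lowest modes, $\mathcal E=-Jm_x-Um_z^2/2$. Its second derivatives along the principal directions are $J$ and $J-U$ at the saddle, and $U$ and $U-J^2/U$ at the minimum. A pair $k_1,k_2$ of such derivatives gives the squared frequency $4k_1k_2$ and contributes $k_1+k_2$ to $\Delta_\sigma$. Thus

$$\lambda=2\sqrt{J(U-J)},\qquad\omega=2\sqrt{U^2-J^2},\qquad e_\ddagger-e_0=\frac{(U-J)^2}{2U}.$$

Each higher mode has frequency $h_k+J$ at the saddle and $h_k+U$ at the minimum. The two rates are

$$\Gamma_{\rm cl}=\frac\omega{2\pi}\,e^{-\beta N(e_\ddagger-e_0)}\prod_{k=2}^n\frac{h_k+U}{h_k+J}, \tag{37}$$

$$\kappa\,\Gamma_{\rm cl}=\frac\lambda{2\pi}\,\frac{\sinh(\beta\omega/2)}{\sin(\beta\lambda/2)}\,e^{-\beta\frac{(U-J)(3U+J)}{2U}}\,e^{-\beta N(e_\ddagger-e_0)}\prod_{k=2}^n\frac{1-e^{-\beta(h_k+U)}}{1-e^{-\beta(h_k+J)}} . \tag{38}$$

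Already for two modes they differ by a factor independent of $N$, and here there is no width to adjust. If $\sum1/h_k=\infty$, as for harmonic confinement, the product in (37) diverges when the ansatz is enlarged. The product in (38) converges, and by the theorem its limit gives the asymptotically exact $N$-body rate.

## 4. Summary and outlook

We have shown that transition state theory for wave packets becomes asymptotically exact when its rate is multiplied by the factor (11). The factor contains no adjustable parameter and needs only the linearised variational equations at the two fixed points. The comparison is made with the flux correlation function of the full Schrödinger dynamics. It covers particles in any dimension and interacting condensates with infinitely many modes.

The result has three limitations. It gives the leading order in $N$, without a rate of convergence. For $\beta_*\le\beta<2\pi/\lambda$ it concerns the activated part of the rate; some restriction of this kind is to be expected, since deep tunnelling can take over before the local crossover temperature is reached [9]. Finally, the assumption on $w$ excludes the three-dimensional contact interaction used in [6].

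The proof of the flux formula (28) uses only properties (F1)–(F4) and the structure of the quadratic barrier. Verifying these for the Gross–Pitaevskii scaling, or for other large-$N$ systems, would extend that formula to them.

## Appendix: Example

We illustrate the additional step for the parameters $a=1.9$, $\alpha=10$ and $\gamma=2$ of the appendix of [5]. The expansion given there at the minimum is

$$E=1.90363+0.484015\,x_1^2+0.5\,x_2^2+\dots,\qquad z-z_0=x_1+ix_2 .$$

With $g=1/4a$, equation (10) gives

$$\Delta_0=a\,(\partial_1^2+\partial_2^2)E=3.7393,$$

in agreement with (33). At the saddle, (33) gives $\Delta_\ddagger=0.0607$. The variational barrier is $E_\ddagger-E_0=8.093$. The barrier entering the corrected rate is

$$E_\ddagger-E_0+\tfrac12(\Delta_0-\Delta_\ddagger)=9.932,$$

to be compared with the value $\alpha=10$ in the exact asymptotic formula (29).

## References

[1] E. Wigner, *Z. Phys. Chem. B* **19**, 203 (1932).

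[2] J. S. Langer, *Ann. Phys.* **54**, 258 (1969).

[3] I. Affleck, *Phys. Rev. Lett.* **46**, 388 (1981).

[4] H. Waalkens, R. Schubert and S. Wiggins, *Nonlinearity* **21**, R1 (2008).

[5] A. Junginger, J. Main, G. Wunner and M. Dorwarth, Transition state theory for wave packet dynamics. I, arXiv:1202.2758.

[6] A. Junginger, M. Dorwarth, J. Main and G. Wunner, Transition state theory for wave packet dynamics. II, arXiv:1202.2763.

[7] A. Junginger, J. Main and G. Wunner, Construction of Darboux coordinates in noncanonical Hamiltonian systems via normal form expansions, arXiv:1409.0673.

[8] H. T. C. Stoof, *J. Stat. Phys.* **87**, 1353 (1997).

[9] D. A. Garanin, X. Martínez Hidalgo and E. M. Chudnovsky, *Phys. Rev. B* **57**, 13639 (1998).

[10] J. Hirvonen, arXiv:2607.09233.

[11] M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, *Comm. Pure Appl. Math.* **68**, 413 (2015).

[12] P. T. Nam and R. Seiringer, *Arch. Ration. Mech. Anal.* **215**, 381 (2015).

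[13] K. Hepp, *Commun. Math. Phys.* **35**, 265 (1974); M. Lewin, P. T. Nam and B. Schlein, arXiv:1307.0665.

[14] H. G. Solari, *J. Math. Phys.* **28**, 1097 (1987); E. A. Kochetov, *J. Math. Phys.* **36**, 4667 (1995).

[15] W. H. Miller, S. D. Schwartz and J. W. Tromp, *J. Chem. Phys.* **79**, 4889 (1983).

[16] F. Brezzi, J. Rappaz and P.-A. Raviart, *Numer. Math.* **36**, 1 (1980).

[17] M. Lewin, P. T. Nam and N. Rougerie, *Adv. Math.* **254**, 570 (2014).

[18] E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989).

[19] G. Barton, *Ann. Phys.* **166**, 322 (1986).

[20] R. P. Feynman and A. R. Hibbs, *Quantum Mechanics and Path Integrals* (McGraw-Hill, 1965).

[21] G. A. Voth, D. Chandler and W. H. Miller, *J. Chem. Phys.* **91**, 7749 (1989).
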